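\documentclass[12pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\vep}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{\sc Radii of convergence of the perturbation series for the Fr\"ohlich polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

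\begin{document}
\maketitle

\begin{abstract}
We study the weak-coupling series of the three-dimensional Fr\"ohlich polaron without cutoffs.
We prove that the series for the ground state, its energy and the inverse effective mass converge for $|\alpha|\le 5/4$, a range that contains the coupling constants of the common polar semiconductors.
We also prove that the series for the ground state has a finite radius of convergence, smaller than $50$.
Furthermore, the series for the energy at total momentum $p\in[0,1)$ has a finite radius of convergence for all $p$ outside a set of logarithmic capacity zero.
As $p$ approaches the threshold for phonon emission, this radius is asymptotic to $(1-p^2)/(\pi/2-1)$.
\end{abstract}

\tableofcontents

\section{Introduction}
An electron in a polar crystal is commonly described by the Fr\"ohlich Hamiltonian \cite{Fr}, which depends on a single dimensionless constant $\alpha$.
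Its energy and effective mass are usually computed as power series in $\alpha$.
The number of diagrams grows factorially with the order, and the coefficients result from large cancellations among them.
Two basic questions therefore arise: whether these series converge at the values of $\alpha$ found in real crystals, and whether their radii of convergence are finite.

Kato's theory \cite{Ka} shows that the radii are positive, and the ground state energy is real analytic for all $\alpha\ge0$ \cite{JF,GL}.
The energy coefficients have been computed through fifth order \cite{HM,Sm,Ro}.
Recently, Das Sarma \cite{DS} computed the mass through fourth order.
From the ratios of the coefficients he estimated a radius of $8.55(10)$ for the mass, and between $9$ and $11$ for the energy.
He also proved that the coefficients change sign infinitely often, which is compatible with both a finite and an infinite radius.
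To our knowledge, neither convergence at a coupling of order one nor the finiteness of any of these radii has been proved.

In this paper, we obtain results on both questions.
The series for the ground state, its energy and the inverse effective mass converge for $|\alpha|\le5/4$ (Theorems \ref{thm:energy} and \ref{thm:state}).
The radius for the ground state is smaller than $50$ (Theorem \ref{thm:state}).
The radius for the energy is finite at almost every momentum below the emission threshold, and we determine its asymptotics at the threshold (Theorem \ref{thm:momentum}).
We do not determine the exact radii at zero momentum.
In particular, we do not prove that the series for the energy and the mass have finite radii at that one momentum; see Conjecture \ref{conj}.

Our proofs involve no estimates of diagrams.
For the lower bound we verify an accretivity inequality at complex coupling, a technique used for bosonic quadratic Hamiltonians by Imura, Izumi, Matsuzawa and Sasaki \cite{IIMS}.
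The polaron is not quadratic.
However, after the dressing transformation of Lee, Low and Pines \cite{LLP}, we can complete a square in the manner of Lieb and Yamazaki \cite{LY} and bound its real part from below by a quadratic Hamiltonian with three interacting modes.
This yields accretivity in an indefinite inner product, and an inertia argument (cf.\ \cite{OS}) then isolates a single eigenvalue.

The upper bound for the ground state comes from a Herglotz property of eigenvalues (cf.\ \cite{LMSW}), combined with Rogosinski's treatment of typically real functions \cite{Rog}.
Near the emission threshold we use the pull-through formula and expand around the interacting threshold, whose role at weak coupling is familiar from \cite{WP,Se}.
We show that, if the series converged too far, the bilinear square of the eigenvector would change sign at a small negative $\alpha$.
This is incompatible with the Hellmann--Feynman identity.

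Section \ref{sec:model} fixes the notation and records the known facts that we need.
Section \ref{sec:energy} treats the energy and the inverse effective mass, and Section \ref{sec:state} gives the two bounds for the ground state.
Section \ref{sec:momentum} deals with nonzero momentum.
Appendix \ref{app:res} contains a resolvent estimate, and Appendix \ref{app:polar} a fact about power series depending on a parameter.

\section{Definition of the Model}\label{sec:model}
Let $\cF$ be the boson Fock space over $L^2(\RR^3)$, with vacuum $\Omega$, number operator $N$ and field momentum $\Pf=\int k\,a_k^*a_k\,dk$.
Inner products are antilinear in the first argument.
For real $u$ we write $a(u)=\int u(k)a_k\,dk$ and $\phi(u)=a(u)+a^*(u)$.
In units $\hbar=\omega_{\mathrm{LO}}=2m=1$, the Hamiltonian at total momentum $P$ is
\begin{equation}
 H(g,P)=(P-\Pf)^2+N+g\,\phi(v),\qquad v(k)=\frac1{\sqrt2\,\pi|k|},\qquad \alpha=g^2 .
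\end{equation}
We will often use the elementary integral
\begin{equation}\label{eq:I}
 I(|q|,\kappa)\coloneqq\int\frac{v(k)^2\,dk}{(q-k)^2+\kappa^2}
 =\frac1{|q|}\arctan\frac{|q|}{\kappa},\qquad q\in\RR^3,\ \Re\kappa>0,
\end{equation}
with $I(0,\kappa)=1/\kappa$.

For $q\in\RR^3$ put $h_q=(q-\Pf)^2+N+1$.
With $\tilde u=u/(1+k^2)$, we have $a(u)=a(\tilde u)+\sum_j[a(k_j\tilde u),(\Pf-q)_j]$.
As in \cite{LY}, this gives
\begin{equation}\label{eq:form}
 \norm{h_q^{-1/2}\phi(u)h_q^{-1/2}}\le C\norm{(1+k^2)^{-1/2}u}
\end{equation}
uniformly in $q$.
The cutoff function $v_\Lambda=v\mathbf 1_{|k|\le\Lambda}$ belongs to $L^2$ and converges to $v$ in the norm on the right.
Hence $\phi(v)$ is an infinitesimally bounded form on $\cQ=\operatorname{dom}(h_0^{1/2})$.
Thus $H(g,P)$ is a holomorphic family of type (B) for $(g,P)\in\CC\times\CC^3$ \cite[Ch.~VII, \S4]{Ka}.

For real $P$ with $p=|P|<1$, the spectrum of $H(0,P)$ consists of the simple eigenvalue $p^2$ and the half-line $[1,\infty)$.
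The perturbed eigenvalue is even in $g$, because $(-1)^N$ reverses the sign of $\phi(v)$.
We denote it by
\begin{equation}
 E(\alpha,p)=\sum_{n=0}^\infty e_n(p)\alpha^n ,
\end{equation}
and let $R(p)$ be the radius of convergence of this series.
The coefficients are real.
Taking $P=(p,0,0)$ extends $E$ to an even function of $p\in(-1,1)$.
We set
\[
 e(\alpha)=E(\alpha,0),\qquad \mu(\alpha)=\tfrac12\,\partial_p^2E(\alpha,0),
\]
so that $\mu=m/m^*$ is the inverse effective mass.

Let $\Psi(g)$ be the perturbed eigenvector at $P=0$, normalized by $\inner{\Omega}{\Psi(g)}=1$.
Its Maclaurin series is the Rayleigh--Schr\"odinger series of the ground state.
We define $R_\Psi$ as the square of its radius of convergence in $\cF$, so that $R_\Psi$ is measured in terms of $\alpha$.

Parts (i) and (ii) of the next theorem are needed only for the upper bound on $R_\Psi$.
\begin{Theorem}\label{thm:known}
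\begin{enumerate}
\item[\rm(i)] {\rm(\cite{GL,Mo})} For real $g$, the number $\inf\sigma(H(g,0))$ is an isolated simple eigenvalue and equals $\inf_{P\in\RR^3}\inf\sigma(H(g,P))$.
In particular, it is the analytic continuation of $e(\alpha)$ along $\alpha\ge0$.
\item[\rm(ii)] {\rm(Pekar's product state \cite{Pe} with a Gaussian electron wave function)} This number is at most $-\alpha^2/(3\pi)$.
\item[\rm(iii)] {\rm(\cite{HM})} We have $e(\alpha)=-\alpha-\beta\alpha^2+O(\alpha^3)$, where
\[
 \beta=\log\Bigl(1+\frac{3\sqrt2}{4}\Bigr)-\frac1{\sqrt2}=0.015919\ldots.
\]
\end{enumerate}
\end{Theorem}

\section{Holomorphy of the Energy and the Inverse Effective Mass}\label{sec:energy}
Our goal in this section is the following theorem.
\begin{Theorem}\label{thm:energy}
The functions $e(\alpha)$ and $\mu(\alpha)$ extend holomorphically to a neighborhood of the disk $|\alpha|\le5/4$.
In particular, their Maclaurin series converge absolutely on this disk.
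\end{Theorem}

Put $f=v/(1+k^2)$. Direct integration gives
\[
 \inner vf=1,\qquad \norm f^2=\tfrac12,\qquad \inner{k_if}{k_jf}=\tfrac16\delta_{ij},\qquad \inner f{k_jf}=0 .
\]
Let $A_j=a(k_jf)$ and $b_j=\sqrt6\,A_j$, so that $[b_i,b_j^*]=\delta_{ij}$.
We write $N_b=b^*\cdot b$ and $N_\perp=N-N_b$.
On $\cQ$ we define the forms
\begin{align}
 K(g)&=N+\Pf^2-2g\,(A^*\cdot\Pf+\Pf\cdot A)+g^2(A^*\cdot A^*+A\cdot A+2A^*\cdot A),\label{eq:K}\\
 K(g,P)&=K(g)+P^2-2P\cdot\bigl(\Pf-g(A+A^*)\bigr).\notag
\end{align}
For real $g$, let $W(g)=\exp\bigl(-g(a^*(f)-a(f))\bigr)$.

\begin{Lemma}\label{lem:dress}
For $|\alpha|<3/2$ and $P\in\CC^3$, the forms $K(g,P)$ define a holomorphic family of type (B), and
\begin{equation}\label{eq:M}
 \Re K(g)\ \ge\ M\coloneqq N-\frac{|\alpha|}3N_b+\frac{\Re\alpha}6\,(b^*\cdot b^*+b\cdot b).
\end{equation}
For small real $g$ and real $P$, we have $W(g)^*H(g,P)W(g)=K(g,P)-\alpha$.
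\end{Lemma}
\begin{proof}
Let $x=\Re g$ and $D=\Pf-2xA$.
Since $2\Re\alpha-4x^2=-2|\alpha|$, we have the identity $\Re K(g)=D^*\cdot D+M$, which proves \eqref{eq:M}.
From $\pm(b^*\cdot b^*+b\cdot b)\le2N_b+3$ we obtain $M\ge(1-2|\alpha|/3)N-|\alpha|/2$.
Also $\norm{\Pf\psi}\le\norm{D\psi}+C\norm{N^{1/2}\psi}$.
Hence $\Re K(g)+C\ge c\,h_0$ for some $c>0$, locally uniformly in $|\alpha|<3/2$.
The form $K(g)$ is bounded by a multiple of $h_0$, so it is closed and sectorial.
The terms containing $P$ are infinitesimally form bounded.

For the last assertion, first replace $v$ by $v_\Lambda$ and $f$ by $v_\Lambda/(1+k^2)$.
Conjugation by $W(g)$ sends $a_k$ to $a_k-gf(k)$, and hence $\Pf$ to $\Pf-g(A+A^*)$.
Now use $A\cdot\Pf=\Pf\cdot A+a(k^2f)$ and its adjoint.
The terms linear in the field add up to $g\phi(v_\Lambda-f-k^2f)=0$.
The constants proportional to $\alpha$ add up to $\alpha(\norm f^2+\norm{kf}^2-2\inner{v_\Lambda}f)$, which tends to $-\alpha$ as $\Lambda\to\infty$.
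The remaining terms form $K(g,P)$.
In this limit both families converge in norm as forms on $\cQ$, hence in the norm resolvent sense, and the unitaries converge strongly.
\end{proof}

For $|\alpha|\le5/4$ we introduce
\begin{equation}
 \rho=\Re\alpha,\qquad t=\frac{25}{16}-\rho^2,\qquad \lambda=\frac12+\frac54t,\qquad \tau=\frac{83}{32}+\frac54t .
\end{equation}
Note that $(\Im\alpha)^2\le t\le25/16$.

\begin{Lemma}\label{lem:quad}
Let $|\alpha|\le5/4$, and let $\chi\in\cQ$ be orthogonal to $\Omega$.
Denote by $\chi_1$ its component with $N_\perp=0$ and $N_b=2$. Then
\[
 \inner\chi{(6M-\lambda)\chi}\ge\tau\norm{\chi_1}^2+\tfrac1{32}\norm{\chi-\chi_1}^2 .
\]
\end{Lemma}
\begin{proof}
We have $6M\ge6N_\perp+L$, where $L=\frac72N_b+\rho\,(b^*\cdot b^*+b\cdot b)$.
The operator $6N_\perp+L$ commutes with $N_\perp$ and $(-1)^{N_b}$, so we may consider three cases separately.
The operator $L$ is a three-dimensional oscillator of frequency $\omega=(49/4-4\rho^2)^{1/2}=(6+4t)^{1/2}$.
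Its eigenvalues are $(n+\frac32)\omega-\frac{21}4$ for $n\ge0$, and $(-1)^{N_b}=(-1)^n$ on the $n$-th eigenspace.

If $N_\perp\ge1$, then $6N_\perp+L-\lambda\ge6+\frac32\sqrt6-\frac{21}4-\frac52>1$.

If $N_\perp=0$ and $N_b$ is odd, then
\[
 L-\lambda\ge\tfrac52\sqrt{6+4t}-\tfrac{23}4-\tfrac54t .
\]
The right side is concave in $t$ and exceeds $1/3$ at $t=0$ and $t=25/16$, hence on the whole interval.

Finally, suppose that $N_\perp=0$ and $N_b$ is even.
Write $\chi=\sum_{n\ge1}\chi_n$ with $N_b\chi_n=2n\chi_n$, and put $x_n=\norm{\chi_n}$.
Let $c_n$ be the squared norm of $b^*\cdot b^*$ on the subspace $N_b=2n$.
The relation $[b\cdot b,b^*\cdot b^*]=4N_b+6$ gives $c_0=6$ and $c_n=c_{n-1}+8n+6$, that is, $c_n=(2n+2)(2n+3)$.
Therefore
\[
 2|\rho|\,|\inner{\chi_{n+1}}{b^*\cdot b^*\chi_n}|\le\rho^2\bigl(n+\tfrac32\bigr)x_n^2+4(n+1)x_{n+1}^2 .
\]
Summing over $n\ge1$, we obtain
\[
 \inner\chi{(L-\lambda)\chi}\ge\bigl(7-\lambda-\tfrac52\rho^2\bigr)x_1^2
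 +\sum_{n\ge2}\Bigl(3n-\lambda-\rho^2\bigl(n+\tfrac32\bigr)\Bigr)x_n^2 .
\]
The first coefficient equals $\tau$.
The $n$-th equals $\frac{23}{16}n-\frac{91}{32}+t(n+\frac14)$, which is at least $\frac1{32}$ for $n\ge2$.
\end{proof}

Let $J=1-2|\Omega\rangle\langle\Omega|$.

\begin{Proposition}\label{prop:acc}
There is $\delta>0$ such that, for $|\alpha|\le5/4$ and $\psi\in\cQ$,
\begin{equation}\label{eq:acc}
 \Re\inner{J\psi}{(K(g)-\lambda/6)\psi}\ge\delta\norm\psi^2 .
\end{equation}
\end{Proposition}
\begin{proof}
Write $\psi=c\,\Omega+\chi$ with $\chi\perp\Omega$.
The vector $w=A^*\cdot A^*\Omega$ has $N_\perp=0$, $N_b=2$ and $\norm w^2=1/6$.
By \eqref{eq:K}, $K(g)\Omega=\alpha w$ and $\inner\Omega{K(g)\chi}=\alpha\inner w\chi$.
The mixed terms in \eqref{eq:acc} therefore contribute
\[
 \Re\bigl(\alpha c\inner\chi w-\alpha\bar c\inner w\chi\bigr)=-2\Im\alpha\,\Im\bigl(c\inner\chi w\bigr).
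\]
By \eqref{eq:M} and Lemma \ref{lem:quad}, six times the left side of \eqref{eq:acc} is at least
\[
 \lambda|c|^2-2\sqrt{6t}\,|c|\norm{\chi_1}+\tau\norm{\chi_1}^2+\tfrac1{32}\norm{\chi-\chi_1}^2 .
\]
This expression is positive definite, uniformly for $0\le t\le25/16$, because the polynomial
\[
 \lambda\tau-6t=\frac{83}{64}-\frac{273}{128}\,t+\frac{25}{16}\,t^2
\]
has negative discriminant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Since $J$ is self-adjoint, \eqref{eq:acc} remains true when $\lambda/6$ is replaced by any $z$ with $\Re z=\lambda/6$.
Since $J$ is unitary, it follows that $\norm{(K(g)-z)\psi}\ge\delta\norm\psi$.
The same bound holds for $K(g)^*=K(\bar g)$, which has the same value of $\lambda$.
Hence the line $\Re z=\lambda/6$ lies in the resolvent set of $K(g)$.

By sectoriality, the part of the spectrum to the left of this line is bounded, uniformly for $|\alpha|\le5/4$.
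Let $\Pi(g)$ be its Riesz projection.
Since $\lambda$ is continuous in $g$, a fixed contour can be used locally, and $\Pi(g)$ is holomorphic on a neighborhood of the closed disk.
At $g=0$ we have $0<\lambda/6<1$, so $\Pi(0)=|\Omega\rangle\langle\Omega|$.
Thus $\Pi(g)$ has rank one throughout, and $K(g)$ has an isolated simple eigenvalue $z(g)$ with $\Re z(g)<\lambda/6$.

Analytic perturbation theory extends $z(g)$ to an eigenvalue $z(g,P)$ of $K(g,P)$, holomorphic on a neighborhood of $\{|g|^2\le5/4\}\times\{0\}$.
By Lemma \ref{lem:dress}, $z(g,P)-\alpha=E(\alpha,|P|)$ for small real $g$ and $P$.
Hence $z(g,P)$ is even in $g$ and provides the required extensions of $e$ and $\mu$.
\end{proof}

\section{Radius of Convergence of the Ground State}\label{sec:state}
For the eigenvector we can bound the radius from both sides.
\begin{Theorem}\label{thm:state}
We have $5/4<R_\Psi<50$.
\end{Theorem}

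\subsection{The lower bound}
Two points need attention.
The dressing $W(g)$ is unbounded for complex $g$, and the normalization of $\Psi(g)$ could produce poles.

\begin{Lemma}\label{lem:cone}
For $|\alpha|\le5/4$, the range of $\Pi(g)$ is spanned by a vector $\Phi(g)=\Omega+\chi(g)$ with $\chi(g)\perp\Omega$ and $\norm{\chi(g)}<1$.
Each point of the disk has a neighborhood on which $e^{\theta N}\Phi(g)$ is defined and holomorphic for some $\theta>0$.
\end{Lemma}
\begin{proof}
For an eigenvector $\psi$ with eigenvalue $z(g)$, \eqref{eq:acc} gives $(\Re z(g)-\lambda/6)\inner{J\psi}\psi>0$.
Hence $\inner{J\psi}\psi<0$, which is the first claim.
The same claim for $K(g)^*$ shows that $\Pi(g)\Omega\ne0$.
Thus $\Phi(g)=\Pi(g)\Omega/\inner\Omega{\Pi(g)\Omega}$.

For the second claim we use the argument of Combes and Thomas \cite{CT}.
Replace $A^*$ by $e^\theta A^*$ and $A$ by $e^{-\theta}A$ in \eqref{eq:K}.
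For small complex $\theta$ this is a small form perturbation, so the Riesz projection $\Pi(g,\theta)$ is locally holomorphic in $(g,\theta)$.
For imaginary $\theta$ the new operator is $e^{\theta N}K(g)e^{-\theta N}$, and hence $\Pi(g,\theta)\Omega=e^{\theta N}\Pi(g)\Omega$.
The identity theorem, applied to each $n$-particle component, extends this equality to small $\theta>0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:state}]
The standard bounds for creation and annihilation operators give
\[
 \norm{(a^*(f)-a(f))^me^{-\theta N}}^2
 \le(2\norm f)^{2m}\sup_{n\ge0}\frac{(n+m)!}{n!}e^{-2\theta n}
 \le\frac{(2\norm f)^{2m}\,m!}{(1-e^{-2\theta})^{m+1}} .
\]
Hence $W(g)e^{-\theta N}$ extends to an entire function with values in the bounded operators.
By Lemma \ref{lem:cone}, $W(g)\Phi(g)$ is holomorphic on a neighborhood of $\{|g|^2\le5/4\}$.
Its vacuum component is
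\[
 \inner\Omega{W(g)\Phi(g)}=e^{-\alpha/4}\Bigl(1+\inner{e^{\bar ga^*(f)}\Omega-\Omega}{\chi(g)}\Bigr).
\]
This does not vanish on the disk, since $\norm{\chi(g)}<1$ and
\[
 \norm{e^{\bar ga^*(f)}\Omega-\Omega}^2=e^{|\alpha|/2}-1\le e^{5/8}-1<1 .
\]
For small real $g$, Lemma \ref{lem:dress} gives $\Psi(g)=W(g)\Phi(g)/\inner\Omega{W(g)\Phi(g)}$.
The right side is holomorphic beyond the closed disk, so $R_\Psi>5/4$.
\end{proof}

\begin{Example}
The tabulated coupling constants \cite{De} are approximately $0.07$ for GaAs, $0.2$ for GaP, $0.3$ for CdTe, $0.4$ for ZnSe and $0.5$ for CdS.
For all of these, the series for the ground state, its energy and the inverse effective mass converge.
The silver and alkali halides, for which $\alpha$ ranges from about $1.5$ to $3.8$, are not covered by our bound.
\end{Example}

\subsection{The upper bound}
\begin{Lemma}\label{lem:herglotz}
We have $R(0)\ge R_\Psi$.
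Moreover, for every $0<r<R_\Psi$, the function
\[
 u(\zeta)=-(1-\zeta)\,\frac{e(r\zeta)}{r\zeta}
\]
satisfies $\Re u\ge0$ on the unit circle.
\end{Lemma}
\begin{proof}
Fix $r<r'<R_\Psi$.
Choose $\ell>0$ so large that $(H(g,0)+\ell)^{-1}$ is holomorphic for $|g|^2<r'$, and put $\nu(g)=\inner\Omega{(H(g,0)+\ell)^{-1}\Psi(g)}$.
The equation $(H(g,0)+\ell)^{-1}\Psi(g)=\nu(g)\Psi(g)$ holds for small $g$, hence for $|g|^2<r'$.
A resolvent is injective, so $\nu(g)\ne0$.
Thus $1/\nu(g)-\ell$ continues $e(g^2)$ holomorphically, and it is an eigenvalue of $H(g,0)$ with eigenvector $\Psi(g)$.

Taking the expectation of $H(g,0)$ in this eigenvector, we find $e(g^2)=X+gY$ with $X\ge0$ and $Y\in\RR$.
For $g=\sqrt r\,e^{i\vartheta}$, this gives
\[
 u(e^{2i\vartheta})=\frac{2i\sin\vartheta}{\sqrt r}\Bigl(\frac Xg+Y\Bigr),
 \qquad \Re u(e^{2i\vartheta})=\frac{2X\sin^2\vartheta}r\ge0 .\qedhere
\]
\end{proof}

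\begin{proof}[Proof of the upper bound in Theorem \ref{thm:state}]
Let $r<R_\Psi$.
By Theorem \ref{thm:known}(iii), $u(0)=1$ and $u'(0)=\beta r-1$.
Hence $d\mathfrak m=\Re u(e^{i\vartheta})\,d\vartheta/2\pi$ is a probability measure with $\int\cos\vartheta\,d\mathfrak m=(\beta r-1)/2$.
Poisson's formula and the convexity of $x\mapsto4/(5-3x)$ on $[-1,1]$ give
\[
 u(1/3)=\int\frac{4\,d\mathfrak m}{5-3\cos\vartheta}
 \le\int\Bigl(\frac54+\frac34\cos\vartheta\Bigr)d\mathfrak m=\frac78+\frac38\beta r .
\]
On the other hand, Theorem \ref{thm:known}(i) and (ii) give $u(1/3)\ge2r/(27\pi)$.
Since $\beta<0.016$, we conclude that
\[
 r\le\frac78\Bigl(\frac2{27\pi}-\frac38\beta\Bigr)^{-1}<49.8 .\qedhere
\]
\end{proof}

\section{Radius of Convergence of the Energy at Nonzero Momentum}\label{sec:momentum}
An eigenvalue may continue analytically beyond the domain of its eigenvector, by passing through the continuous spectrum.
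Theorem \ref{thm:state} therefore gives no upper bound for the energy series, and a separate argument is needed.

\begin{Theorem}\label{thm:momentum}
\begin{enumerate}
\item[\rm(i)] We have $\displaystyle\lim_{p\uparrow1}\frac{R(p)}{1-p^2}=\frac1{\pi/2-1}$.
\item[\rm(ii)] The set of $p\in[0,1)$ with $R(p)=\infty$ has logarithmic capacity zero.
In particular, $R(p)<\infty$ for Lebesgue almost every $p\in[0,1)$.
\end{enumerate}
\end{Theorem}

\subsection{Continuation of the eigenvector}
Let $3/4\le p=|P|<1$, and put $\vep=1-p^2$ and $\gamma=\pi/2-1$.
All constants in this section are independent of $p$.
For $q\in\RR^3$ we define
\[
 G(q)=\bigl(H(g,q)-e(\alpha)+\kappa^2\bigr)^{-1},\qquad
 G_0(q)=\bigl(H(0,q)+\kappa^2\bigr)^{-1},
\]
and $\varpi(q)=1+(q^2+|\kappa|^2)^{-1}$.
For an operator $S$, let $\norm S_q=\norm{h_q^{1/2}Sh_q^{1/2}}$.
The following estimate is proved in Appendix \ref{app:res}.

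\begin{Lemma}\label{lem:res}
There are $\delta,C>0$ with the following property.
For $|g|<\delta$, $0<|\kappa|<\delta$, $|\arg\kappa|<\pi/4$ and $q\in\RR^3$, the resolvent $G(q)$ exists, is holomorphic in $(g,\kappa)$, and satisfies
\[
 \norm{G(q)-G_0(q)}_q\le C|g|\,\varpi(q).
\]
Moreover, $\norm{G_0(q)}_q\le C\varpi(q)$, and the restriction of $G_0(q)$ to $\Omega^\perp$ has $\norm{\cdot}_q$-norm at most $C$.
\end{Lemma}

From now on $q=P-k$.
By \eqref{eq:I} and the spectral theorem for $\Pf$, we have $\int v^2\norm{h_q^{-1/2}\psi}^2dk\le\norm\psi^2$.
For $|q|\ge1/2$ the weight $\varpi$ is bounded, and for $|q|\le1/2$ the function $v(k)$ is bounded.
Therefore
\begin{equation}\label{eq:weights}
 \int v^2\varpi\,\norm{h_q^{-1/2}\psi}^2dk\le C\norm\psi^2,\qquad
 \int v^2\varpi^2\norm{h_q^{-1/2}\psi}^2dk\le\frac C{|\kappa|}\norm\psi^2 .
\end{equation}
Let $(\chi,\psi)=\inner{\bar\chi}\psi$, where the bar denotes complex conjugation of the wave functions.
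We introduce an operator and a bilinear form by
\[
 T\psi=-N^{-1}\int v(k)\,a_k^*\,G(P-k)\psi\,dk,\qquad
 Y(\chi,\psi)=\int v(k)^2\,(\chi,G(P-k)\psi)\,dk .
\]
Their analogues with $G_0$ in place of $G$ are denoted by $T_0$ and $Y_0$.
Recall that $\norm{N^{-1/2}\int a_k^*\xi(k)\,dk}^2\le\int\norm{\xi(k)}^2dk$.
Lemma \ref{lem:res} and \eqref{eq:weights} show that $T$ and $Y$ are bounded and holomorphic in $(g,\kappa)$, with
\begin{equation}\label{eq:TY}
 \norm{T-T_0}\le C|g||\kappa|^{-1/2},\quad \norm{T_0|_{\Omega^\perp}}\le C,\quad
 \norm{Y_0}\le C,\quad \norm{Y-Y_0}\le C|g| .
\end{equation}
We work on the open set
\[
 \cD=\bigl\{(g,\kappa)\in\CC^2 : |g|<\delta,\ \ |g|^2/5<|\kappa|<\delta,\ \ |\arg\kappa|<\pi/4\bigr\},
\]
where $\delta$ is decreased if necessary.

\begin{Lemma}\label{lem:fixed}
For $(g,\kappa)\in\cD$, the equation $\psi=\Omega+gT\psi$ has a unique solution.
The functions $B=(\psi,\psi)$, $Y_1=Y(\Omega,\psi)$ and $Y_2=Y(\psi,\psi)$ are bounded, holomorphic and even in $g$.
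With $\mathfrak n=\alpha/\bigl(2\kappa(p^2+\kappa^2)\bigr)$ and $\epsilon=|g|+|\kappa|+\vep$, they satisfy
\begin{equation}\label{eq:BY}
 B=1+\mathfrak n+O(\epsilon),\qquad Y_1=\frac\pi2+O(\epsilon),\qquad Y_2=\frac\pi2+\mathfrak n+O(\epsilon).
\end{equation}
\end{Lemma}
\begin{proof}
We have $T_0\Omega=-\eta$, where $\eta(k)=v(k)/(q^2+\kappa^2)$ is a one-phonon vector with $\norm\eta\le C|\kappa|^{-1/2}$.
Define $Z$ by $gT=-g|\eta\rangle\langle\Omega|+Z$.
On $\cD$, \eqref{eq:TY} gives $\norm Z\le C|g|$, and we also have $\norm{g\eta}\le C$.
The ranges of $T$ and $Z$ are orthogonal to $\Omega$.
Hence the unique solution is
\begin{equation}\label{eq:psi}
 \psi=(1-Z)^{-1}(\Omega-g\eta)=\Omega-g\eta+O(|g|).
\end{equation}
It is bounded and holomorphic on $\cD$.
Uniqueness gives $\psi(-g,\kappa)=(-1)^N\psi(g,\kappa)$, so the three functions are even in $g$.

Differentiating \eqref{eq:I} with respect to $\kappa$, we find $\alpha\int\eta^2dk=\mathfrak n$.
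This proves the formula for $B$.
Since $G_0$ preserves the phonon number, \eqref{eq:TY} and \eqref{eq:psi} give
\begin{align*}
 Y_1&=I(p,\kappa)+O(|g|),\\
 Y_2&=I(p,\kappa)+\alpha\int\eta(k)^2\,I\bigl(|q|,\sqrt{1+\kappa^2}\bigr)\,dk+O(|g|).
\end{align*}
Here $I(p,\kappa)=\pi/2+O(|\kappa|+\vep)$ and
\[
 I\bigl(|q|,\sqrt{1+\kappa^2}\bigr)=1+O\bigl(|\kappa|^2+\min\{q^2,1\}\bigr).
\]
The bounds $\norm{g\eta}\le C$ and $\int|\eta|^2\min\{q^2,1\}\,dk\le C$ now yield \eqref{eq:BY}.
\end{proof}

The distance from the eigenvalue to the one-phonon threshold is
\[
 s(\alpha)=e(\alpha)+1-E(\alpha,p),\qquad s(0)=\vep .
\]

\begin{Lemma}\label{lem:ident}
Suppose that $\vep<\delta^2$.
For all sufficiently small real $g\neq0$, with $\kappa=\sqrt{s(\alpha)}$,
\begin{equation}\label{eq:ident}
 s(\alpha)=\vep+e(\alpha)+\alpha Y_1,\qquad s'(\alpha)B=e'(\alpha)B+Y_2 .
\end{equation}
\end{Lemma}
\begin{proof}
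For small $g$ we have $(g,\kappa)\in\cD$.
Let $\psi$ be the eigenvector of $H(g,P)$ for the eigenvalue $E=E(\alpha,p)$, with $\inner\Omega\psi=1$.
It is real, because the eigenvalue is simple and $H(g,P)$ commutes with complex conjugation.
The pull-through formula \cite{JF,Mo} reads
\begin{equation}\label{eq:pull}
 a_k\psi=-gv(k)\bigl(H(g,P-k)+1-E\bigr)^{-1}\psi=-gv(k)G(P-k)\psi
\end{equation}
for almost every $k$.
It is standard for the square integrable form factor $v_\Lambda$.
It extends to $v$ because, by \eqref{eq:form}, the resolvents converge in norm and the eigenvectors converge in $\cQ$ as $\Lambda\to\infty$.

From $N=\int a_k^*a_k\,dk$ and \eqref{eq:pull} we get $\psi=\Omega+gT\psi$.
Thus $\psi$ is the solution in Lemma \ref{lem:fixed}.
The vacuum component of the eigenvalue equation is $E=p^2+g\inner\Omega{a(v)\psi}=p^2-\alpha Y_1$, which is the first identity.
The Hellmann--Feynman formula gives
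\[
 B\,\partial_gE=2\inner\psi{a(v)\psi}=-2gY_2 .
\]
Hence $B\,\partial_\alpha E=-Y_2$, which is the second.
\end{proof}

Since $e(\alpha)=-\alpha+O(\alpha^2)$, the estimates \eqref{eq:BY} show that on $\cD$ the right sides of \eqref{eq:ident} satisfy
\begin{equation}\label{eq:rhs}
 \vep+e(\alpha)+\alpha Y_1=\vep+\gamma\alpha+O(|\alpha|\epsilon),\qquad
 e'(\alpha)B+Y_2=\gamma+O(\epsilon).
\end{equation}
The term $\mathfrak n$ cancels in the second expression.
This cancellation is what produces the singularity.

\subsection{Determination of the radius}
\begin{proof}[Proof of Theorem \ref{thm:momentum}]
Fix $0<\theta<1$, and let $\vep$ be sufficiently small depending on $\theta$.

We first show that $R(p)\ge(1-\theta)\vep/\gamma$.
Let $|\alpha|\le(1-\theta)\vep/\gamma$ and $|y-\vep|\le(1-\theta/2)\vep$.
Then $\Re y\ge\theta\vep/2$, so $(g,\sqrt y)\in\cD$.
The function
\[
 F(\alpha,y)=y-\vep-e(\alpha)-\alpha Y_1(g,\sqrt y)
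\]
is holomorphic in $(\alpha,y)$.
By \eqref{eq:rhs}, it equals $y-\vep-\gamma\alpha+O(\vep^{3/2})$.
By Rouch\'e's theorem, $F(\alpha,\cdot)$ has exactly one zero in the above disk, and this zero is simple.
It therefore depends holomorphically on $\alpha$.
By Lemma \ref{lem:ident}, it coincides with $s(\alpha)$ for small $\alpha>0$.
Thus $s$, and hence $E(\cdot,p)$, is holomorphic for $|\alpha|<(1-\theta)\vep/\gamma$.

Next we show that $R(p)\le\alpha_*\coloneqq(1+\theta)\vep/\gamma$.
Suppose otherwise.
Then $s$ is holomorphic near $[-\alpha_*,0]$ and real on this interval.
Let $\alpha_0$ be the smallest number in $[-\alpha_*,0)$ such that
\[
 \alpha^2/16<s(\alpha)<2\vep\qquad\text{for all }\alpha\in(\alpha_0,0].
\]
For $\alpha\in[\alpha_0,0]$, the point $(g,\kappa)=(i\sqrt{|\alpha|},\sqrt{s(\alpha)})$ belongs to $\cD$.
Both sides of the identities \eqref{eq:ident} are therefore holomorphic in $g$ on a connected neighborhood of the segment from $0$ to $i\sqrt{|\alpha_0|}$.
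They agree for small real $g$, hence on the whole segment.
By \eqref{eq:rhs},
\begin{equation}\label{eq:two}
 s(\alpha)=\vep+\gamma\alpha+O(\vep^{3/2}),\qquad
 s'(\alpha)B=\gamma+O(\vep^{1/2}),\qquad \alpha\in[\alpha_0,0].
\end{equation}
The first relation excludes $s(\alpha_0)=2\vep$.
It also excludes $\alpha_0=-\alpha_*$, since $s(\alpha_0)$ would then be negative.
Consequently $s(\alpha_0)=\alpha_0^2/16$.

At $\alpha_0$ we thus have $\kappa=|\alpha_0|/4$ and $\mathfrak n=-2+O(\vep)$, so that $B=-1+O(\vep^{1/2})$ by \eqref{eq:BY}.
At $\alpha=0$ we have $B=1$.
Hence $\Re B$ vanishes at some point of $(\alpha_0,0)$.
Since $s'$ is real, the real part of the second relation in \eqref{eq:two} gives $0=\gamma+O(\vep^{1/2})$ at that point, a contradiction.
As $\theta$ was arbitrary, (i) follows.

For (ii), analytic perturbation theory shows that $E(\alpha,p)$ is jointly holomorphic near $(0,p_0)$ for each $p_0\in(-1,1)$.
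Therefore the coefficients $e_n$ extend holomorphically to a connected open set $U\subset\CC$ containing $(-1,1)$, and $|e_n|^{1/n}$ is locally bounded on $U$, uniformly in $n\ge1$.
By (i), $R(p)<\infty$ for some $p\in U$.
Proposition \ref{prop:polar} now gives (ii).
\end{proof}

Our argument does not decide whether the exceptional set in Theorem \ref{thm:momentum}(ii) contains $p=0$.
The numerical results of \cite{DS} indicate that it does not, and we expect the following.
\begin{Conjecture}\label{conj}
We have $R(0)=R_\Psi$. In particular, $R(0)$ is finite.
\end{Conjecture}

\appendix
\section{A resolvent estimate near the threshold}\label{app:res}
\begin{proof}[Proof of Lemma \ref{lem:res}]
Since $\Re\kappa^2>0$, we have $|q^2+\kappa^2|\ge(q^2+|\kappa|^2)/\sqrt2$.
The assertions on $G_0$ follow from this inequality and from $H(0,q)\ge1$ on $\Omega^\perp$.

Suppose that $|z|\le1/2$ and $\operatorname{dist}(z,\sigma(H(0,q)))\ge1/8$.
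Then $\norm{(H(0,q)-z)^{-1}}_q\le13$.
By \eqref{eq:form} and a Neumann series, $(H(g,q)-z)^{-1}$ exists for small $g$, and
\begin{equation}\label{eq:neumann}
 \norm{(H(g,q)-z)^{-1}-(H(0,q)-z)^{-1}}_q\le C|g|
\end{equation}
uniformly in $q$ and $z$.
Put $\zeta=e(\alpha)-\kappa^2$.
We choose $\delta$ so small that $|\zeta|\le1/8$ and $|\kappa|^2\le1/8$.

If $|q|\ge1/2$, then $H(0,q)\ge1/4$, and \eqref{eq:neumann} applies with $z=\zeta$.
Replacing $\zeta$ by $-\kappa^2$ in the free resolvent costs $O(|\alpha|)$, which proves the claim in this case.

If $|q|\le1/2$, then \eqref{eq:neumann} applies on the circle $|z|=1/2$.
This circle encloses only the simple eigenvalue $E(\alpha,|q|)$.
Its Riesz projection $\Pi_q$ satisfies $\norm{\Pi_q-|\Omega\rangle\langle\Omega|}_q\le C|g|$.
The function $E(\alpha,x)-x^2$ is holomorphic for small $\alpha$ and for $x$ near $[-1/2,1/2]$.
It is even in $x$ and vanishes at $\alpha=0$.
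Hence $E(\alpha,|q|)-e(\alpha)=q^2(1+O(|\alpha|))$, and
\[
 E(\alpha,|q|)-\zeta=(q^2+\kappa^2)\bigl(1+O(|\alpha|)\bigr)\ne0 .
\]
Thus $G(q)$ exists and is holomorphic in $(g,\kappa)$. It is given by
\[
 G(q)=\frac{\Pi_q}{E(\alpha,|q|)-\zeta}
 +\frac1{2\pi i}\oint_{|z|=1/2}\frac{(H(g,q)-z)^{-1}}{z-\zeta}\,dz .
\]
Setting $g=0$ gives the same formula for $G_0(q)$.
In the norm $\norm\cdot_q$, the first terms of the two formulas differ by $O(|g|\varpi(q))$, and the integrals differ by $O(|g|)$.
\end{proof}

\section{Power series depending on a parameter}\label{app:polar}
The following fact goes back to Hartogs' theory of series in two variables.
We include its short derivation from the Brelot--Cartan theorem.
\begin{Proposition}\label{prop:polar}
Let $U\subset\CC$ be open and connected.
Let $e_n$, $n\ge1$, be holomorphic on $U$, and suppose that $\sup_n|e_n|^{1/n}$ is locally bounded.
If the radius of convergence $R(p)$ of $\sum_ne_n(p)\alpha^n$ is finite for one $p\in U$, then $\{p\in U:R(p)=\infty\}$ has logarithmic capacity zero.
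\end{Proposition}
\begin{proof}
The functions $n^{-1}\log|e_n|$ are subharmonic and locally uniformly bounded above.
Their upper limit is $u=-\log R$.
By \cite[Theorem 3.4.3]{Ra}, the upper semicontinuous regularization $u^*$ is subharmonic and equals $u$ outside a polar set.
Since $u^*\ge u$, the hypothesis gives $u^*\not\equiv-\infty$.
Hence $\{u^*=-\infty\}$ is polar \cite[Theorem 3.5.1]{Ra}, and so is $\{u=-\infty\}$.
\end{proof}

\end{document}
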